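\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\lcm}{{\mathrm{lcm}}}

\begin{document}

\title{On the minimal period of multiple tilings of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that translates of a finite set of diameter $D$ can cover every integer exactly $k$ times, where $k\geq 2$. We prove that they can do so with period at most $(2D)^{\pi(k)}$, where $\pi(k)$ is the number of primes up to $k$. The exponent is optimal up to an additive error $O(\log k)$: there are sets that tile at level $k$, but only with periods at least $c_kD^{\pi(k)-O(\log k)}$. At levels of order $\log D$, the same construction gives sets that tile only with periods at least $\exp(c(\log D)^2/\log\log D)$.

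MSC subject codes: 05B45, 52C22, 11B75.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $A\subset\ZZ$ \emph{tiles the integers at level $k$} if there is a set $T\subset\ZZ$ such that every integer can be written in exactly $k$ ways as $a+t$, with $a\in A$ and $t\in T$. Identifying sets with their indicator functions, we write this as $A*T=k$. Ordinary tilings are those of level $1$. Throughout, $A$ has at least two elements and $D=\max A-\min A$ is its diameter.

Newman's pigeonhole argument \cite{New} shows that $T$ is periodic at every level. Much work has gone into the length of the period. At level $1$, upper bounds were given by Kolountzakis \cite{Kol}, Ruzsa \cite[Appendix]{Tij} and Bir\'o \cite{Biro}, and Steinberger \cite{St3} found tilings whose least period is superpolynomial in $D$. For tiles with multiplicities and unrestricted level, he obtained periods exponential in a power of $D$ \cite{St1,St2}. Greenfeld and Tao \cite{GT1} proved an upper bound, valid at all levels, that is polynomial in $D$ when $|A|$ is bounded.

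A set that has one tiling with a long period may well have another with a short one. The existence of tilings is governed by the following quantity.

\begin{definition}
If $A$ tiles $\ZZ$ at level $k$, its \emph{minimal period at level $k$} is the least $M\geq 1$ such that $A*T=k$ for some $M$-periodic set $T$. We denote it by $\calp_k(A)$. We write $\calp_k^*(N)$ for the maximum of $\calp_k(A)$ over all such sets of diameter at most $N$.
\end{definition}

{\L}aba and Zakharov \cite{LZ} proved that
\begin{equation}\label{LZ-bound}
\calp_1(A)\leq \exp\big(c(\log D)^2/\log\log D\big).
\end{equation}
Like Kolountzakis \cite{Kol}, they pointed out that no set was known to tile \emph{only} with long periods. They also explained why the Coven--Meyerowitz conjecture \cite{CM} implies $\calp_1(A)\leq 2D$; Tan and Zhang \cite{TZ} later sharpened the constant. A proof of that conjecture is given in a recent preprint of Prajapati \cite{Pra}, so that at level $1$ there are no such sets.

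We show that at higher levels there are, and we determine how long their periods can be. First, the minimal period is polynomial in $D$ at every fixed level, with no restriction on $|A|$. We know of no earlier bound of this kind for any $k\geq 2$. Let $\pi(k)$ be the number of primes $p\leq k$.

\begin{theorem}\label{upper}
If $A$ tiles $\ZZ$ at level $k$, then
$$
\calp_k(A)\leq (2D)^{\max(1,\pi(k))}.
$$
\end{theorem}

In the proof, the primes larger than $k$ are controlled jointly, while each smaller prime is allowed to contribute a full factor $2D$. Our main result is that all but $O(\log k)$ of the smaller primes can be forced to make such a contribution at once, up to constants depending on $k$.

\begin{theorem}\label{lower}
There are absolute constants $C$ and $k_0$ with the following property. For all $k\geq k_0$ and $N\geq e^{4k}$, there is a set $A$ of diameter at most $N$ that tiles $\ZZ$ at level $k$ and satisfies
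$$
\calp_k(A)\geq \big(e^{-4k}N\big)^{\pi(k)-C\log k}.
$$
\end{theorem}

Together, the two theorems give the following.

\begin{corollary}\label{exponent}
{\rm (i)} For $k\geq 2$, the exponent $\kappa(k)=\limsup_{N\to\infty}\log\calp_k^*(N)/\log N$ satisfies
$$
\pi(k)-O(\log k)\leq\kappa(k)\leq\pi(k).
$$
In particular, $\kappa(k)\sim k/\log k$ as $k\to\infty$.

{\rm (ii)} If $N$ is large and $k=\lfloor\frac18\log N\rfloor$, then $\log\calp_k^*(N)$ lies between two positive constant multiples of $(\log N)^2/\log\log N$.
\end{corollary}

Thus the function in (\ref{LZ-bound}) describes the true size of the minimal period at a logarithmic level.

The proof of Theorem \ref{upper} starts from Prajapati's argument, which we extend from level $1$ to level $k$ for primes $p>k$ (Lemma \ref{split}). We then show how to shorten the period of a tiling without changing the tile and without creating multiplicities in $T$. For Theorem \ref{lower} we borrow two ideas. One is to modify a lattice tiling by a box along disjoint families of columns, as in \cite{Sz,Kol,St3}. The other, due to Greenfeld and Tao \cite{GT2}, is to express properties of a function by tiling equations for its graph, and then to stack the equations into one. The new task is to make all of the column modifications compulsory, while keeping them in disjoint places and keeping the level as small as the primes involved. Apart from standard facts about primes and cyclotomic fields, both proofs are self-contained. In Section \ref{CM-sec} we compare the results with the Coven--Meyerowitz theory.

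\section{Proof of Theorem \ref{upper}}

We identify a finitely supported function $f$ on an abelian group with its mask polynomial $\sum_g f(g)X^g$, so that convolution becomes multiplication, and we put $|f|=\sum_g f(g)$. A \emph{level $k$ tiling of $\ZZ_M$} is a pair of functions $a,b:\ZZ_M\to\ZZ_{\geq 0}$ with $a*b=k$. If $A*T=k$ and $T$ has period $M$, we get such a pair by reducing $A$ modulo $M$, with multiplicities, and letting $b$ be the indicator function of $T$ modulo $M$.

For $d\mid M$, we write $\Phi_d\mid a$ if the Fourier transform $\widehat a$ vanishes at one, and hence at every, character of order $d$. When $a$ is the reduction of $A$, this says that the $d$-th cyclotomic polynomial divides $A(X)$. The equation $a*b=k$ is equivalent to
\begin{equation}\label{fourier}
|a||b|=kM,\qquad \Phi_d\mid a\ \hbox{ or }\ \Phi_d\mid b\quad\hbox{for all }d\mid M,\ d>1.
\end{equation}

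Call a matrix $(F_{ij})$ \emph{additive} if $F_{ij}-F_{i'j}$ is independent of $j$ for all $i,i'$. An additive matrix with entries in $\ZZ_{\geq0}$ can be written as
\begin{equation}\label{additive}
F_{ij}=R_i+C_j\quad\hbox{with }R_i,C_j\in\ZZ_{\geq 0},
\end{equation}
by taking $(C_j)$ to be its smallest row.

In Lemmas \ref{allocation}--\ref{slab}, $(a,b)$ is a level $k$ tiling of $\ZZ_M$ and $p>k$ is a prime factor of $M$. We write $\ZZ_M=\ZZ_{p^n}\times H$ with $p\nmid |H|$. The characters are then the pairs $(z,\chi)$, where $z^{p^n}=1$ and $\chi$ is a character of $H$. The first lemma is the counting argument of \cite[Lemma 2.1]{CM}; see also \cite{Nov}.

\begin{lemma}\label{allocation}
For each $1\leq\alpha\leq n$, exactly one of $a$ and $b$ is divisible by $\Phi_{p^\alpha}$.
\end{lemma}

\begin{proof}
At least one is, by (\ref{fourier}). Since $\Phi_{p^\alpha}(1)=p$, each such divisibility contributes a factor $p$ to $|a||b|$. But $p^{n+1}\nmid kM$.
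\end{proof}

For $0\leq i<p$, define $a_i$ on $\ZZ_{p^{n-1}}\times H\cong\ZZ_{M/p}$ by $a_i(x,h)=a(i+px,h)$, and define $b_i$ in the same way. Then $\widehat a(z,\chi)=\sum_i z^i\,\widehat{a_i}(z^p,\chi)$. Let $\QQ(\chi)$ be the field generated by the values of $\chi$. As $p\nmid|H|$, the degree of $z$ over $\QQ(\chi)(z^p)$ is $p$ if $z$ has order at least $p^2$, and $p-1$ if $z$ has order $p$. Hence
\begin{equation}\label{digits}
\widehat a(z,\chi)=0\iff
\begin{cases}
\widehat{a_i}(z^p,\chi)=0\hbox{ for all }i, &\hbox{if $z$ has order at least }p^2,\\
\widehat{a_i}(1,\chi)\hbox{ is independent of }i, &\hbox{if $z$ has order }p.
\end{cases}
\end{equation}
The same holds for $b$.

For $k=1$, the next lemma and the idea of its proof are due to Prajapati \cite{Pra}, as is the use of independent shifts in an induction.

\begin{lemma}\label{split}
Suppose that $\Phi_p\mid a$. Then for every $i$ and all $s_0,\dots,s_{p-1}\in\ZZ_{p^{n-1}}\times\{0\}$, the pair $\big(a_i,\sum_j X^{s_j}b_j\big)$ is a level $k$ tiling of $\ZZ_{p^{n-1}}\times H$. Moreover, $a_i*b_j$ does not depend on $i$.
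\end{lemma}

\begin{proof}
Let $F_{ij}=a_i*b_j$. By (\ref{fourier}) and the first case of (\ref{digits}), $\widehat{F_{ij}}(\omega,\chi)=0$ whenever $\omega\neq1$. Thus $F_{ij}$ is a function of $h\in H$ alone. By the second case, $(a_i-a_{i'})*(b_j-b_{j'})=0$, so the matrix $(F_{ij}(h))$ is additive for each $h$. Write $F_{ij}=R_i+C_j$ as in (\ref{additive}), with $R_i,C_j:H\to\ZZ_{\geq0}$, and put $R=\sum_iR_i$ and $C=\sum_jC_j$. Evaluating $a*b$ at $(p-1,h)$ gives
$$
R+C=\sum_{i+j=p-1}F_{ij}=k.
$$

We claim that $R$ is constant. Let $a'=\sum_ia_i$ and $b'=\sum_jb_j$. Then $a'*b'=p(R+C)$ is constant, and therefore so is $(a'*b_0)*(a_0*b')$. The two factors here are $R+pC_0$ and $C+pR_0$. Their convolution on $\ZZ_{p^{n-1}}\times H$ is $p^{n-1}$ times their convolution on $H$, so the latter is constant too. Working on $H$, we conclude that $R*C$ is constant modulo $p$. So is $R*R$, because $C=k-R$. Hence
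$$
\big((X^h-1)R\big)^2=0\quad\hbox{in }\FF_p[H],\hbox{ for every }h\in H.
$$
The ring $\FF_p[H]$ has no nonzero nilpotents, since $f^p=\sum_hf(h)X^{ph}$ and $h\mapsto ph$ is a bijection. Thus $R$ is constant modulo $p$. As $0\leq R\leq k<p$, the claim follows.

Since $\Phi_p\mid a$, the numbers $|a_i|$ are equal. It follows that $\sum_{h}R_i(h)$ is independent of $i$, so $p$ divides $\sum_hR(h)$. This sum is $|H|$ times the constant value of $R$, which must therefore be $0$. We obtain $F_{ij}=C_j$ and $\sum_jC_j=k$. Finally, translation by $s_j$ does not change $F_{ij}$.
\end{proof}

Lemma \ref{split} concerns the lowest base $p$ digit, whereas the period is governed by the highest one. For $x\in\ZZ_{p^n}$, let $a^x$ be the \emph{slice} $h\mapsto a(x,h)$, a function on $H$. We use the same notation on $\ZZ_{p^{n-1}}\times H$. At level $1$, the conclusion of the next lemma is a form of the slab condition of {\L}aba and Londner \cite{LL}.

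\begin{lemma}\label{slab}
Suppose that $\Phi_{p^n}\mid b$. Then $a^x*b^y=a^x*b^{y'}$ for all $x,y,y'\in\ZZ_{p^n}$ such that $y\equiv y'\pmod{p^{n-1}}$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, this is the last statement of Lemma \ref{split} with $a$ and $b$ interchanged.

Let $n\geq2$. By (\ref{digits}), $\Phi_{p^{n-1}}$ divides every $b_j$, and hence every sum of translates of the $b_j$. We must prove that
\begin{equation}\label{goal}
a_i^x*(b_j^y-b_j^{y+v})=0
\end{equation}
for all $i,j$, all $x,y\in\ZZ_{p^{n-1}}$, and all $v$ in the subgroup $V=p^{n-2}\ZZ_{p^{n-1}}$ of order $p$. By Lemma \ref{allocation} there are two cases.

Suppose first that $\Phi_p\mid a$. The inductive hypothesis applies to each tiling in Lemma \ref{split}. Since the shifts are arbitrary, it gives
$$
\sum_j a_i^x*(b_j^{y_j}-b_j^{y_j+v})=0\quad\hbox{for all }y_0,\dots,y_{p-1}\in\ZZ_{p^{n-1}}.
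$$
Varying a single $y_j$, we see that the left side of (\ref{goal}) is independent of $y$. Its sum over $y$ is zero, so (\ref{goal}) holds.

Now suppose that $\Phi_p\mid b$. Fix $j,y,v$ and put $\delta=b_j^y-b_j^{y+v}$. By Lemma \ref{split}, all of the pairs $(\sum_iX^{s_i}a_i,b_j)$ are level $k$ tilings. The inductive hypothesis gives $\sum_ia_i^{x_i}*\delta=0$ for all $x_0,\dots,x_{p-1}$. Thus $\varepsilon_i:=a_i^x*\delta$ is independent of $x$.

Form $c$ from $b_j$ by replacing each of the $p$ slices indexed by $y+V$ with $b_j^y$. Form $c'$ in the same way, using $b_j^{y+v}$. By the inductive hypothesis for $(\sum_ia_i,b_j)$, these replacements do not affect the convolution with $\sum_ia_i$. Hence $\sum_ia_i*c=\sum_ia_i*c'=k$, and each of $a_i*c$ and $a_i*c'$ takes values in $[0,k]$. On the other hand, every slice of $a_i*(c-c')$ equals $p\varepsilon_i$. Since $\varepsilon_i$ is integer-valued and $p>k$, we get $\varepsilon_i=0$.
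\end{proof}

\begin{lemma}\label{mixed}
Let $(a,b)$ be a level $k$ tiling of $\ZZ_M$, and let $Q$ be a divisor of $M$ that is coprime to $M/Q$. Assume that $p>k$ and $\Phi_{p^n}\mid a$ for each prime power $p^n\,\|\,Q$. If $d\mid M$, $\Phi_d\nmid b$ and $\lcm(d,Q)>1$, then $\Phi_{\lcm(d,Q)}\mid a$.
\end{lemma}

\begin{proof}
We use induction on the number of prime factors of $Q$. The case $Q=1$ is (\ref{fourier}). Let $Q=p^nQ'$ with $n\geq1$ and $p\nmid Q'$. If $p^n\mid d$, then $\lcm(d,Q)=\lcm(d,Q')$ and we are done by induction.

Assume now that $d\mid M/p$. Write $\ZZ_M=\ZZ_{p^n}\times H$ and choose a character $(z,\chi)$ of order $\lcm(d,Q')$, so that $z^{p^{n-1}}=1$. We need to show that $\widehat a(\zeta,\chi)=0$ when $\zeta$ has order $p^n$. If $\chi=1$, this is one of our assumptions. Let $\chi\neq1$.

Let $\bar b$ be the reduction of $b$ modulo $M/p$, with multiplicities. Given a section $\sigma$ of the quotient map $\ZZ_{p^n}\to\ZZ_{p^{n-1}}$, let $a_\sigma$ be the function on $\ZZ_{p^{n-1}}\times H$ whose slice at $x$ is $a^{\sigma(x)}$. By Lemma \ref{slab} with $a$ and $b$ interchanged, the slice of $a_\sigma*\bar b$ at $x$ is
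$$
\sum_{y\in\ZZ_{p^n}}a^{\sigma(x-y)}*b^y=\sum_{y\in\ZZ_{p^n}}a^{\sigma(x)-y}*b^y=k.
$$
So $(a_\sigma,\bar b)$ is a level $k$ tiling of $\ZZ_{M/p}$. At orders dividing $M/p$, the functions $b$ and $\bar b$ have the same cyclotomic divisors. By Lemma \ref{allocation}, applied to both tilings, $(a_\sigma,\bar b)$ satisfies our assumptions with $Q'$ in place of $Q$. Therefore
$$
\sum_{x\in\ZZ_{p^{n-1}}}z^x\,\widehat{a^{\sigma(x)}}(\chi)=0\quad\hbox{for every section }\sigma.
$$
Changing one value of $\sigma$ shows that $\widehat{a^x}(\chi)$ depends only on $x$ modulo $p^{n-1}$. It follows that $\widehat a(\zeta,\chi)=\sum_{x\in\ZZ_{p^n}}\zeta^x\,\widehat{a^x}(\chi)=0$.
\end{proof}

We can now prove the theorem. Take a set $T$ of period $M=\calp_k(A)$ with $A*T=k$, and let $(a,b)$ be the corresponding tiling of $\ZZ_M$. Write $M=QM_0$, where the prime factors of $Q$ are larger than $k$ and those of $M_0$ are at most $k$.

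Let $p^n\,\|\,Q$, and suppose that $\Phi_{p^n}\mid b$. Replace each slice $b^y$ by $b^{y'}$, where $y'\in[0,p^{n-1})$ is congruent to $y$ modulo $p^{n-1}$. The new function still takes only the values $0$ and $1$, it has period $M/p$, and by Lemma \ref{slab} its convolution with $a$ is $k$. This contradicts the choice of $M$. Hence $\Phi_{p^n}\mid a$, and Lemma \ref{mixed} applies to $Q$.

We finish with two observations used in \cite{LZ}. The first is that $\Phi_s\mid A$ implies $s\leq2D$, since otherwise the numbers $e^{2\pi ix/s}$ with $x\in A$ would lie in an open half-plane bounded by a line through $0$. If $M_0=1$, then Lemma \ref{mixed} with $d=1$ shows that $M=Q\leq 2D$.

The second is that for each $p^n\,\|\,M_0$ there is a $d\mid M$ with $p^n\mid d$ and $\Phi_d\nmid b$. Otherwise $\widehat b$ would be supported on characters of order dividing $M/p$, and $b$ would have period $M/p$. For this $d$, Lemma \ref{mixed} gives
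$$
Qp^n\leq\lcm(d,Q)\leq 2D.
$$
If $M_0>1$, we multiply these inequalities over the at most $\pi(k)$ prime factors of $M_0$ and obtain $M\leq(2D)^{\pi(k)}$. \qed

\section{Proof of Theorem \ref{lower}}

For almost every prime $p\leq k$, we will write down a system of tiling equations of level at most $k$ that forces a large power of $p$ to divide the period. We will then find one set that solves all of the systems, and merge the equations into a single tile. A common solution exists because each system demands a long period only on a small periodic set, which we think of as its address. Different systems will have disjoint addresses.

Let $U$ be a finite set. We say that a map $U\to\ZZ_r\times\ZZ_{r'}$ is \emph{balanced} if the matrix $\mu(y,z)$ that counts the preimages of $(y,z)$ is additive. By (\ref{additive}), $|U|$ is then a nonnegative integer combination of $r$ and $r'$. The long periods will come from the following lemma, in which a symmetry can hold on average over $p$ maps but cannot hold for a single one.

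\begin{lemma}\label{gadget}
Let $3<q<p$ be primes. Let $u$ be even, with $u\equiv q\pmod 3$ and $q<u<2q$.

{\rm (i)} If $(w,f):\ZZ_u\to\ZZ_3\times\ZZ_q$ is balanced, then $f$ does not have period $u/2$.

{\rm (ii)} There are maps $w:\ZZ_u\to\ZZ_3$ and $f_x:\ZZ_u\to\ZZ_q$, $x\in\ZZ_p$, such that each $(w,f_x)$ is balanced and, for every $\eta\in\ZZ_u$, the multisets $\{f_x(\eta)\}_{x\in\ZZ_p}$ and $\{f_x(\eta+u/2)\}_{x\in\ZZ_p}$ are equal.
\end{lemma}

\begin{proof}
(i) If $f$ has period $u/2<q$, it omits a value, so $\mu$ has a zero column. By additivity, the three rows of $\mu$ are equal. This is impossible since $3\nmid u$.

(ii) Write $u=q+3\lambda$ and divide $\ZZ_u$ into the pairs $\{\eta,\eta+u/2\}$. On each of $\lambda$ of these pairs, let $w$ take the values $1$ and $2$, and let $f=0$. On the other $q+\lambda$ points, let $w=0$, and let $f$ take the value $0$ exactly $\lambda+1$ times and every other value once. Then $\mu(0,z)-\mu(1,z)=\mu(0,z)-\mu(2,z)=1$ for all $z$, so $(w,f)$ is balanced. So is $(w,f+z)$ for each $z\in\ZZ_q$. If $f'(\eta)=f(\eta+u/2)$, then $(w,f')$ has the same matrix $\mu$ as $(w,f)$. Let the $f_x$ consist of the $q$ maps $f+z$, together with $(p-q)/2$ copies each of $f$ and $f'$.
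\end{proof}

\medskip\noindent
{\bf Step 1: the parameters.} We assume from now on that $k$ is sufficiently large. Let $\nu=\lceil\log_2k\rceil$. By the prime number theorem, we can choose distinct primes
$$
r_{\tau i}\in(\nu^2,2\nu^2],\quad s_\tau\in(4\nu^2,8\nu^2],\quad r'_{\tau i}\in(8\nu^2,16\nu^2],\quad c_\tau\in(32\nu^4,64\nu^4],
$$
for $1\leq\tau\leq\nu$ and $i\in\{0,1\}$, none of which divides $k(k-1)\cdots(k-5)$. Put $d_{\tau i}=r_{\tau i}r'_{\tau i}$. Then $d_{\tau i}<c_\tau$ and $s_\tau c_\tau\leq k$.

Set aside these $6\nu$ primes, the primes $2,3,5,7$, and the prime factors of $k(k-1)\cdots(k-5)$. Let $q_1<\dots<q_{J+1}$ be the remaining primes up to $k$. They lie in $[11,k-6]$, and
$$
J=\pi(k)-O(\log k).
$$
For $1\leq j\leq J$, let $p_j=q_{j+1}$. Choose distinct strings $\alpha_1,\dots,\alpha_J\in\{0,1\}^\nu$.

For each $j\leq J$ we need an even number $u_j\leq k$ with $u_j\equiv q_j\pmod3$ and $q_j<u_j<2q_j$. Consider the sequences
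$$
\{8,14,20\}\cdot\{1,4,16,\dots\}\quad\hbox{and}\quad\{16,28,40\}\cdot\{1,4,16,\dots\}.
$$
Their terms are congruent modulo $3$ to $2$ and to $1$, respectively, and consecutive terms of each have ratio less than $2$. Let $u_j$ be the first term larger than $q_j$ in the appropriate sequence. If this exceeds $k$, take instead the even number in $[k-5,k]$ congruent to $q_j$ modulo $3$. Then $\Lambda=\lcm(u_1,\dots,u_J)$ is at most $35k^3$. Define
$$
\cald=\{d_{\tau i}\}_{\tau,i}\cup\{3,q_1,\dots,q_J\},\qquad
L=\Lambda\prod_{\tau}s_\tau c_\tau\prod_{d\in\cald}d.
$$
The displayed factors of $L$ are pairwise coprime, and $L\leq e^{(1+o(1))k}$.

Finally, let $N_0=e^{-3k}N\geq e^k$. Let $P_j$ be the largest power of $p_j$ not exceeding $N_0$, and let $m_j=\lcm(L,P_j)$. We have
\begin{equation}\label{sizes}
P_j>N_0/k,\qquad m_j\leq LN_0,\qquad L\mid m_j/p_j.
\end{equation}

\medskip\noindent
{\bf Step 2: the equations for one prime.} Fix $j$, and write $p,q,u,P,m$ for $p_j,q_j,u_j,P_j,m_j$. Write $d_\tau,r_\tau,r'_\tau$ for $d_{\tau i},r_{\tau i},r'_{\tau i}$ with $i=\alpha_j(\tau)$, and let
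$$
\cald_j=\{d_1,\dots,d_\nu,3,q\}\subset\cald.
$$
We work in $\ZZ_m$. For $d\mid m$, let $g_d=m/d$, and let $H_d$ denote both the subgroup generated by $g_d$ and its mask polynomial. The numbers $\Lambda$, $P$, $s_\tau$, $c_\tau$ and $d\in\cald_j$ are pairwise coprime, and each is coprime to its cofactor in $m$. If $d$ is one of them, translation by $H_d$ runs through all residues modulo $d$ and fixes the residue modulo $m/d$. Put
$$
Y=\prod_{d\in\cald_j}H_d,\qquad Y_d=\prod_{d'\in\cald_j\setminus\{d\}}H_{d'}\quad(d\in\cald_j).
$$
These are again mask polynomials of subgroups.

For $y=(y_1,\dots,y_\nu)\in H_{d_1}\times\dots\times H_{d_\nu}$ and $1\leq\tau\leq\nu$, let $\beta_\tau=1$ if $y_\tau=0$, and $\beta_\tau=0$ otherwise. Define
$$
F_0=\prod_{\tau=1}^\nu H_{d_\tau},\qquad
F_\pm=\sum_y\prod_{\tau=1}^\nu X^{y_\tau+\beta_{\tau-1}g_{c_\tau}},
$$
where $\beta_0=\beta_\nu$ in $F_+$ and $\beta_0=1-\beta_\nu$ in $F_-$. Let also
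$$
Z_+=1+X^{g_3+g_q},\qquad Z_-=X^{g_3}+X^{g_q},\qquad Z_0=H_3H_q-Z_+-Z_-.
$$
The \emph{$j$-th system} consists of the following equations for a function $t:\ZZ_m\to\ZZ_{\geq0}$:
\begin{align}
Y*t&=1,\tag{E0}\\
\big(Y+(X^g-1)Y_d\big)*t&=1,\tag{E1}\\
H_{s_\tau c_\tau}\big(Y+(1-X^{g_{r_\tau}})(1-X^{g_{r'_\tau}})Y_{d_\tau}\big)*t&=s_\tau c_\tau,\tag{E2}\\
H_u\big(Z_0F_0+Z_+F_++Z_-F_-\big)*t&=u,\tag{E3}\\
H_p\big(Y+(X^{g_2}-1)Y_q\big)*t&=p.\tag{E4}
\end{align}
For each $\tau$ we impose (E2), and we impose (E1) for the three pairs
$$
(d,g)=(d_\tau,\,s_\tau c_\tau d_\tau),\quad(3,\,g_{c_\tau}),\quad(q,\,g_{c_\tau}).
$$
There are $4\nu+3$ equations. Each has the form $F*t=\lambda$, where $\lambda\leq k$, the coefficients of $F$ are nonnegative integers, and $|F|=\lambda|Y|$.

Equation (E0) says that $t$ is the indicator function of a set meeting each coset of $Y$ once. Equivalently, there are $Y$-invariant maps $\phi_d:\ZZ_m\to\ZZ_d$ such that
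\begin{equation}\label{graph}
t(n)=\prod_{d\in\cald_j}t_d(n),\qquad
t_d(n)=\begin{cases}1&\hbox{if }n\equiv\phi_d(n)\pmod d,\\0&\hbox{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{meaning}
A function of the form {\rm(\ref{graph})} solves the $j$-th system if and only if the following conditions hold.
\begin{itemize}
\item[(a)] For each $\tau$, the value $\phi_{d_\tau}(n)$ depends only on $n$ modulo $s_\tau c_\tau$, and $\phi_3$ and $\phi_q$ are $H_{c_\tau}$-invariant.
\item[(b)] Each $\phi_{d_\tau}$ is balanced as a map $\ZZ_{s_\tau c_\tau}\to\ZZ_{r_\tau}\times\ZZ_{r'_\tau}$.
\item[(c)] If $\phi_{d_\tau}(n-g_{c_\tau})\neq\phi_{d_\tau}(n)$ for every $\tau$, then $(\phi_3,\phi_q)$ is balanced on $n+H_u$.
\item[(d)] For every $n$, the map $\phi_q$ has the same multiset of values on $n+H_p$ as on $n+g_2+H_p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Y_d*t=t_d$. If $g\equiv0\pmod d$, then $t_d$ is invariant under translation by $g$ exactly when $\phi_d$ is. Thus (E1) is equivalent to (a), which we assume for the rest of the proof.

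If a subgroup $G$ consists of multiples of $d$, then $(G*t_d)(n)$ is the number of times that $\phi_d$ takes the value $n\bmod d$ on $n+G$. Equation (E2) says that the mixed differences of $H_{s_\tau c_\tau}*t_{d_\tau}$ in the directions $\ZZ_{r_\tau}$ and $\ZZ_{r'_\tau}$ vanish, which is (b). Equation (E4) says that $H_p*t_q$ has period $g_2$, which is (d).

It remains to interpret (E3). Let
$$
\Delta(n)=\prod_{\tau=1}^\nu\big(t_{d_\tau}(n-g_{c_\tau})-t_{d_\tau}(n)\big),\qquad t'(n)=t_3(n)t_q(n).
$$
Clearly $F_0*t=t'$. We claim that
\begin{equation}\label{cycle}
(F_\pm*t)(n)=(1\pm\Delta(n))\,t'(n).
\end{equation}
By the invariances in (a),
$$
(F_\pm*t)(n)=t'(n)\sum_y\prod_{\tau=1}^\nu t_{d_\tau}(n-y_\tau-\beta_{\tau-1}g_{c_\tau}).
$$
Define $\theta_\tau:\{0,1\}\to\{0,1\}$ by $\theta_\tau(\beta)=t_{d_\tau}(n-\beta g_{c_\tau})$, and let $\theta=\theta_\nu\circ\dots\circ\theta_1$. Once $\beta_{\tau-1}$ is given, exactly one $y_\tau\in H_{d_\tau}$ makes the $\tau$-th factor nonzero, and for this $y_\tau$ we have $\beta_\tau=\theta_\tau(\beta_{\tau-1})$. The sum over $y$ therefore counts the fixed points $\beta_0$ of $\theta$ in the case of $F_+$, and those of $1-\theta$ in the case of $F_-$. These numbers are $1\pm(\theta(1)-\theta(0))$. Every self-map of $\{0,1\}$ is affine, and slopes multiply under composition, so $\theta(1)-\theta(0)=\Delta(n)$. This proves (\ref{cycle}).

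The function $\Delta$ is invariant under $H_3$, $H_q$ and $H_u$, and $H_3H_q*t'=1$. Hence the left side of (E3), evaluated at $n$, is
$$
u+\Delta(n)\cdot\big((1-X^{g_3})(1-X^{g_q})H_u*t'\big)(n).
$$
It follows that (E3) holds exactly when $(\phi_3,\phi_q)$ is balanced on $n+H_u$ for every $n$ with $\Delta(n)\neq0$. The hypothesis of (c) holds at $n$ if and only if $\Delta$ is nonzero somewhere on $n+Y$. Since all of the $\phi_d$ are $Y$-invariant, (E3) is equivalent to (c).
\end{proof}

\begin{lemma}\label{forcing}
No solution of the $j$-th system has period $m/p$.
\end{lemma}

\begin{proof}
Let $t$ be a solution. If some $\phi_{d_\tau}$ were $H_{c_\tau}$-invariant, then by (a) and (b) it would define a balanced map on $\ZZ_{s_\tau}$. Then $s_\tau$ would be a nonnegative integer combination of $r_\tau$ and $r'_\tau$. This is false, because $r'_\tau>s_\tau$ and $r_\tau\nmid s_\tau$. So for each $\tau$ the inequality in (c) holds on some residue class modulo $s_\tau c_\tau$. By the Chinese Remainder Theorem, there is an $n$ at which it holds for all $\tau$. The map
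$$
\eta\mapsto\big(\phi_3(n+\eta g_u),\,\phi_q(n+\eta g_u)\big),\qquad\eta\in\ZZ_u,
$$
is then balanced. If $t$ had period $m/p$, then $\phi_q$ would be $H_p$-invariant, and by (d) it would have period $g_2=(u/2)g_u$. This contradicts Lemma \ref{gadget} (i).
\end{proof}

\medskip\noindent
{\bf Step 3: a common solution.} We define maps $\psi_d:\ZZ\to\ZZ_d$ for all $d\in\cald$, and set
$$
T=\{n\in\ZZ:\ n\equiv\psi_d(n)\!\!\pmod d\ \hbox{ for all }d\in\cald\}.
$$

For each $\tau$, choose disjoint sets $S_{\tau0},S_{\tau1}\subset\ZZ_{s_\tau}$, where $|S_{\tau i}|$ is the remainder of $s_\tau$ on division by $r_{\tau i}$. This is possible because $r_{\tau0}+r_{\tau1}<s_\tau$. For $d=d_{\tau i}$, the map $\psi_d$ will factor through $\ZZ_{s_\tau}\times\ZZ_{c_\tau}$. Let $W$ and $W'$ be the subgroups of $\ZZ_d$ of orders $r_{\tau i}$ and $r'_{\tau i}$.
\begin{itemize}
\item On $(\ZZ_{s_\tau}\setminus S_{\tau i})\times\ZZ_{c_\tau}$, let $\psi_d$ depend only on the first coordinate and be equidistributed on $W$.
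\item On $S_{\tau i}\times\ZZ_{c_\tau}$, let $\psi_d$ depend only on the second coordinate, and let its $c_\tau$ values form a multiset union of copies of $W$ and $W'$. This is possible because $c_\tau>r_{\tau i}r'_{\tau i}$.
\end{itemize}
The whole multiset of values is a union of copies of $W$ and $W'$, so $\psi_d$ is balanced.

The addresses are the pairwise disjoint sets
$$
\Omega_j=\{n\in\ZZ:\ n\bmod s_\tau\in S_{\tau,\alpha_j(\tau)}\hbox{ for all }\tau\},\qquad1\leq j\leq J.
$$
Let $\psi_{q_j}=0$ outside $\Omega_j$, and let $\psi_3=0$ outside $\bigcup_j\Omega_j$. For $n\in\Omega_j$, take the maps $w$ and $f_x$ given by Lemma \ref{gadget} (ii) for $q_j,p_j,u_j$, and put
$$
\psi_3(n)=w(\eta_j(n)),\qquad\psi_{q_j}(n)=f_{x_j(n)}(\eta_j(n)),
$$
where $\eta_j(n)=\lfloor u_jn/\Lambda\rfloor\bmod u_j$ and $x_j(n)=\lfloor p_jn/P_j\rfloor\bmod p_j$.

Let $v_d=m_j/q_j$ if $d=q_j$, and let $v_d=L/d$ for the other $d\in\cald$. In all cases $v_d$ is coprime to $d$ and divisible by $L/d$, and $\psi_d$ has period $v_d$. Define
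$$
K_d=1+X^{v_d}+\dots+X^{(d-1)v_d},\qquad K^{(j)}=\prod_{d\in\cald\setminus\cald_j}K_d.
$$
Then $K^{(j)}$ is the mask polynomial of a set, namely of a complete residue system modulo $\prod_{d\in\cald\setminus\cald_j}d$.

\begin{lemma}\label{common}
For each $j$, the function $K^{(j)}*T$ has period $m_j$ and solves the $j$-th system.
\end{lemma}

\begin{proof}
Fix $n$ and consider the points $n'=n-\sum_{d\in\cald\setminus\cald_j}i_dv_d$, where $0\leq i_d<d$. They all agree with $n$ modulo $\Lambda$, $s_\tau$, $c_\tau$ and each $d\in\cald_j$. Therefore $\psi_d(n')=\psi_d(n)$ for all $d\in\cald$, with at most one exception: $d=q_l$, where $n\in\Omega_l$.

For each non-exceptional $d\notin\cald_j$, the congruence $n'\equiv\psi_d(n')\pmod d$ reads
\begin{equation}\label{digit}
n-i_dv_d\equiv\psi_d(n)\pmod d,
\end{equation}
and it determines $i_d$. If there is an exceptional $d\notin\cald_j$, we treat it last. Since $\psi_d$ has period $v_d$, the value $\psi_d(n')$ does not depend on $i_d$, and so this $i_d$ is uniquely determined as well. Thus exactly one of the points $n'$ satisfies the congruences for all $d\notin\cald_j$. Call it $n-\sigma(n)$.

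It follows that $K^{(j)}*T$ is given by the formula (\ref{graph}), with $\phi_d(n)=\psi_d(n-\sigma(n))$. Explicitly, $\phi_d=\psi_d$ for $d\in\cald_j\setminus\{q_j\}$, and
$$
\phi_{q_j}(n)=\begin{cases}f_{x_j(n-\sigma(n))}(\eta_j(n))&\hbox{if }n\in\Omega_j,\\0&\hbox{otherwise.}\end{cases}
$$
On $\Omega_j$, every $i_d$ is given by (\ref{digit}). There $\psi_{q_l}=0$ for $l\neq j$. Also, if $i\neq\alpha_j(\tau)$, then $\psi_{d_{\tau i}}$ depends on $\Omega_j$ only on $n$ modulo $s_\tau$, because $S_{\tau0}$ and $S_{\tau1}$ are disjoint. Hence, on $\Omega_j$, the integer $\sigma(n)$ depends only on the residues of $n$ modulo the $s_\tau$ and modulo the $d\in\cald\setminus\cald_j$. In particular, all of the $\phi_d$ have period $m_j$.

We now use the notation of Step 2. The set $\Omega_j$ and the restriction of $\sigma$ to it are invariant under $Y$, $H_{c_\tau}$ and $H_\Lambda$. By (\ref{sizes}), they are also invariant under $H_p$. So the $\phi_d$ are $Y$-invariant and satisfy (a), and we have already checked (b).

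If the hypothesis of (c) holds at $n$, then $n\bmod s_\tau\in S_{\tau,\alpha_j(\tau)}$ for all $\tau$, so $n\in\Omega_j$. On $n+H_u$, the index $x_j(n-\sigma(n))$ stays fixed while $\eta_j$ runs through $\ZZ_u$. Thus (c) follows from Lemma \ref{gadget} (ii).

Condition (d) is trivial outside $\Omega_j$. On a coset of $H_p$ inside $\Omega_j$, the value of $\eta_j$ stays fixed while $x_j(n-\sigma(n))$ runs through $\ZZ_p$. Translation by $g_2$ adds $u/2$ to $\eta_j$, since $m/\Lambda$ is odd. So (d) also follows from Lemma \ref{gadget} (ii).
\end{proof}

\medskip\noindent
{\bf Step 4: a single tile.} In the $j$-th system, replace each equation $F*t=\lambda$ by
$$
\big(F+(k-\lambda)Y\big)*t=k.
$$
The new system is equivalent to the old one, since (E0) becomes $kY*t=k$. Each polynomial $F+(k-\lambda)Y$ represents a multiset of $k|Y|\leq kL$ residues modulo $m_j$. Lift it to a set of distinct integers, with least element in $[0,m_j)$ and with consecutive gaps in $(kLN_0,2kLN_0]$. For (E0), take a second lift as well, obtained from the first by adding $m_j$ to its largest element.

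Multiply the mask polynomials of these $4\nu+4$ sets by $K^{(j)}$. By (\ref{sizes}), $K^{(j)}$ has degree at most $|\cald|LN_0\leq kLN_0$, so the products are again mask polynomials of sets. Doing this for every $j$, we obtain fewer than $k^2$ subsets of $[0,4k^2L^2N_0]$, all of cardinality $k\prod_{d\in\cald}d$. Choose a prime $\ell\in(k^2,2k^2]$, list all of these sets as $A_0,\dots,A_{\ell-1}$ with repetitions allowed, and define
$$
A=\bigcup_{i=0}^{\ell-1}(i+\ell A_i).
$$
The diameter of $A$ is at most $e^{(2+o(1))k}N_0\leq N$. By Lemma \ref{common}, $A_i*T=k$ for all $i$. Hence $A$ tiles $\ZZ$ at level $k$, with translation set $\{\ell n:n\in T\}$.

Now suppose that $A*b=k$ for some function $b:\ZZ\to\ZZ_{\geq0}$ of period $M$. Reduce this tiling modulo $\ell M$. Since the $A_i$ have equal cardinalities, $\Phi_\ell\mid A$, and Lemma \ref{split} applies with the prime $\ell>k$. After we identify the subgroup $\ell\ZZ_{\ell M}$ with $\ZZ_M$, the functions $a_i$ in that lemma are translates of the reductions of the $A_i$ modulo $M$. We obtain a single $M$-periodic function $b':\ZZ\to\ZZ_{\geq0}$ such that $A_i*b'=k$ for all $i$.

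Fix $j$ and let $t=K^{(j)}*b'$. Subtracting the equations that come from the two lifts of (E0), we see that $t$ has period $m_j$. It is therefore a solution of the $j$-th system. It also has period $M$, and hence period $\gcd(M,m_j)$. If $P_j\nmid M$, this number divides $m_j/p_j$, contrary to Lemma \ref{forcing}. So $P_j\mid M$ for every $j$, and by (\ref{sizes}),
$$
M\geq P_1\cdots P_J\geq(N_0/k)^J\geq(e^{-4k}N)^{J}.
$$
Since $J\geq\pi(k)-C\log k$, the theorem follows. \qed

\bigskip
\noindent
{\bf Remark:} Both theorems remain true if translates may be used more than once. The last argument was carried out for an arbitrary nonnegative integer-valued $b$. The proof of Theorem \ref{upper} applies unchanged when $T$, or $A$, or both are multisets.

\section{Multiple tilings and the Coven--Meyerowitz conditions}\label{CM-sec}

At level $1$, the minimal period can be read off from the prime power cyclotomic divisors of the tile. Under the Coven--Meyerowitz conditions, it is the least common multiple of the prime powers $s$ with $\Phi_s\mid A$; see \cite{CM,TZ}. Their condition (T2) combines these into a single cyclotomic divisor, and this is the source of the linear bound. Section 2 shows that the same mechanism controls the primes larger than $k$ at level $k$. Indeed, the part $Q$ of $\calp_k(A)$ composed of such primes satisfies $Q=1$ or $\Phi_Q\mid A$.

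Theorem \ref{lower} shows that the threshold $p>k$ is essentially the right one, since all but $O(\log k)$ of the smaller primes can occur in the minimal period with large powers simultaneously. When $N$ is large, the sets in that theorem do not tile at level $1$. If one of them did, we could take a translation set of period at most $2D$ and add to it any $k$-element subset of $A$. This would give a level $k$ tiling with the same period.

The long periods are also invisible to the divisibility argument behind the condition (T1). To see this, let $A$ and $T$ be as in Section 3, and let $K=\prod_{d\in\cald}K_d$. The first two paragraphs of the proof of Lemma \ref{common}, with $\cald_j$ replaced by the empty set, show that $K*T=1$. Let $\rho$ be a prime factor of $|K|$. Then $\Phi_\rho\mid K$, so by Lemma \ref{allocation} at level $1$, $\Phi_\rho$ does not divide the reduction of $T$ modulo a period. Hence it divides every $A_i$, and therefore $A$. We also have $\Phi_\ell\mid A$. Consequently,
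$$
A*\mathbf 1_{\rho\ZZ}=|A|/\rho\quad\hbox{for every prime }\rho\mid\ell|K|.
$$
Since $|A|=k\ell|K|$ and $\ell|K|$ is square-free, these levels have greatest common divisor $k$. So the equation $A*b=k$ has an integer-valued solution of period $\ell|K|\leq e^{2k}$, whatever the value of $N$. It also has the constant positive solution $k/|A|$. A long period is forced only when $b$ must be both integer-valued and nonnegative.

Two questions remain open. The first is the exact value of $\kappa(k)$. Most of our loss of $O(\log k)$ comes from the primes set aside to write the addresses, and we do not know whether $\pi(k)-\kappa(k)$ is bounded. The second is the size of $\calp_k^*(N)$ when $k$ is much larger than $\log N$. Our tiles have cardinality exponential in $k$, so that range would require a different construction.

\end{document}
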